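\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf The Number of Robust Eigenvectors of a Real Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An eigenvector of a real tensor is robust if it is an attracting fixed point of the tensor power method. We determine asymptotically the largest number of robust eigenvectors of a real, not necessarily symmetric, tensor of order $d$ and dimension $n$, as $n+d\to\infty$. Let $N$ be the number of complex eigenvectors of a generic tensor. For odd $n$ the maximum is $N/2+O(\sqrt N)$. For even $n$ it is asymptotic to $(N+\Pi)/2$, where $\Pi$ is the Petrovsky number from the topology of real hypersurfaces. For example, in dimension four and large order, five sixths of the eigenvectors can be robust, and this proportion is optimal.
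\end{abstract}

\section{Introduction}

The power method multiplies a vector repeatedly by a matrix and rescales the result. If one eigenvalue is larger in modulus than all the others, the iterates converge to its eigenline from almost every starting point. No other eigenline attracts its neighbors. The same iteration is used for tensors, which have exponentially many eigenvectors, and several of these can be attracting at once. This leads to two questions.

\bigskip
\noindent\textbf{Question 1.} \textit{How many eigenvectors of a real tensor can be attracting for the power method?}

\bigskip
\noindent\textbf{Question 2.} \textit{Can a fixed positive proportion of the eigenvectors be attracting when the dimension is large?}
\bigskip

Let $T\in(\mathbb R^n)^{\otimes d}$, where $n\ge2$ and $d\ge3$, and put $D=d-1$. Contracting $T$ with a vector in all indices but the first gives the map
$$x\mapsto Tx^{D}=\Big(\sum_{i_2,\dots,i_d}T_{i\,i_2\dots i_d}\,x_{i_2}\cdots x_{i_d}\Big)_{i=1,\dots,n}.$$
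Every $n$-tuple of real forms of degree $D$ in $n$ variables arises in this way. The {\em tensor power method} iterates the induced rational map $\psi_T$ of $\mathbb{RP}^{n-1}$. An {\em eigenvector} is a nonzero solution of $Tx^D=\lambda x$. We always count eigenvectors up to scaling. A generic tensor has
$$N=N(n,d)=1+D+\cdots+D^{n-1}$$
complex eigenvectors, all of multiplicity one \cite{CS,FS}.

\begin{definition}
A real eigenvector $x$ with $\lambda\neq0$ is {\em robust} if it is an attracting fixed point of $\psi_T$, meaning that the derivative of $\psi_T$ at $[x]$ has spectral radius less than $1$. We write $R(n,d)$ for the largest number of robust eigenvectors of a tensor in $(\mathbb R^n)^{\otimes d}$.
\end{definition}

The power method converges to a robust eigenvector from all nearby points of $\mathbb{RP}^{n-1}$. To state our answer, define the {\em Petrovsky number} for even $n$ by
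$$\Pi=\Pi(n,d)=\#\Big\{\alpha\in\{0,\dots,D-1\}^n:\ \alpha_1+\cdots+\alpha_n=\tfrac n2(D-1)\Big\},$$
and set $\Pi=0$ for odd $n$.

\begin{theorem}\label{main}
As $n+d\to\infty$,
$$R(n,d)=(1+o(1))\,\frac{N+\Pi}{2}.$$
For every odd $n$ and every $d\geq3$ we have, more precisely,
$$\frac N2-\sqrt N\ \le\ R(n,d)\ \le\ \frac{N+1}2 .$$
\end{theorem}

This answers Question 1 asymptotically and Question 2 affirmatively. Section~\ref{sec:upper} contains the upper bound, which follows quickly from classical results. The main work is to show that it is sharp. In Section~\ref{sec:half} we construct tensors with at least $N/2-\sqrt N$ robust eigenvectors in every format. In Section~\ref{sec:even} we obtain the extra term $\Pi/2$ for even $n$ and finish the proof of Theorem~\ref{main}.

The rest of the introduction reviews earlier work and proves a stability criterion that both constructions use.

\subsection{Real and robust eigenvectors}

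The term robust is due to Anandkumar, Ge, Hsu, Kakade and Telgarsky \cite{AGHKT}, who define it by local convergence. They show that the robust eigenvectors of an orthogonally decomposable tensor are the vectors in its decomposition, so there are at most $n$ of them. Muller, Robeva and Usevich \cite{MRU} give a sufficient condition for the vectors in a non-orthogonal decomposition to be robust, and apply it to equiangular families.

Abo, Seigal and Sturmfels \cite[Section 6]{ASS} ask whether all $N$ eigenvectors can be real, and how many of them are robust. Their emphasis is on symmetric tensors. Kozhasov \cite{Ko} answered the first question by constructing symmetric tensors with only real eigenvectors in every format. We treat the second question for arbitrary real tensors.

The obvious construction applies a polynomial with $\lceil D/2\rceil$ attracting fixed points to each affine coordinate separately. It gives $\lceil D/2\rceil^{n-1}$ robust eigenvectors in the affine chart, which for large $d$ is a proportion of about $2^{1-n}$. A factor of $2$ is lost in each coordinate, because each coordinate imposes its own sign condition. In our constructions all the sign conditions but one hold automatically.

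\begin{remark}
We do not determine the exact value of $R(n,d)$. Also, the tensors that we construct are not symmetric. Our upper bound holds for symmetric tensors, but we do not determine the maximum within that class.
\end{remark}

\subsection{A stability criterion}

The following lemma is a version of the stabilization theorem of Fisher and Fuller \cite{FF}.

\begin{lemma}\label{lem:FF}
Let $W_t$, $t\ge0$, be $C^1$ maps from a neighborhood of $z_0\in\mathbb R^{b+m}$ to $\mathbb R^{b+m}$, with $W_0(z_0)=0$ and $W_t\to W_0$ in $C^1$ as $t\to0$. Let $Q$ be the Jacobian matrix of $W_0$ at $z_0$. Assume that the upper left $b\times b$ block of $Q$ is unipotent, and that the leading principal minors of $Q$ of sizes $b+1,\dots,b+m$ are positive. Let
$$\Delta=\operatorname{diag}(1,\dots,1,\gamma_1,\dots,\gamma_m),$$
where the $\gamma_i=\gamma_i(t)$ are positive, $\gamma_1\to0$, and $\gamma_{i+1}/\gamma_i\to0$. Then, for all small $t>0$, the map $z\mapsto z-\Delta W_t(z)$ has an attracting fixed point $z_t$, and $z_t\to z_0$.
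\end{lemma}

\begin{proof}
The matrix $Q$ is invertible, so $W_t$ has a zero $z_t\to z_0$, and its Jacobian matrix $Q_t$ there tends to $Q$. We must show that all eigenvalues of $\Delta Q_t$ lie in the disc $|s-1|<1$.

The limit of $\Delta Q_t$ has its last $m$ rows equal to zero. Hence $b$ eigenvalues tend to $1$ and $m$ eigenvalues tend to $0$. To locate the small ones, let $\mu_i$ be the leading principal minor of $Q$ of size $b+i$, so that $\mu_0=1$. Let $e_l$ be the sum of the principal $l\times l$ minors of $\Delta Q_t$. All $e_l$ are bounded, and
$$e_{b+i}=\gamma_1\cdots\gamma_i\,(\mu_i+o(1)),\qquad 0\le i\le m,$$
because every other set of $b+i$ diagonal entries of $\Delta$ has product $o(\gamma_1\cdots\gamma_i)$. Therefore the characteristic polynomial $\chi(s)=\sum_l(-1)^le_l\,s^{b+m-l}$ satisfies
$$\frac{\chi(\gamma_i\zeta)}{\gamma_1\cdots\gamma_{i-1}\,\gamma_i^{\,m-i+1}}\ \longrightarrow\ \pm\,\zeta^{m-i}(\mu_{i-1}\zeta-\mu_i),\qquad 1\le i\le m,$$
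coefficient by coefficient. By Hurwitz's theorem, $\Delta Q_t$ has an eigenvalue $\gamma_i(\mu_i/\mu_{i-1}+o(1))$ for each $i$. For small $t$ these are distinct, so they are all of the small eigenvalues. They lie in the disc because $\mu_i/\mu_{i-1}>0$.
\end{proof}

Throughout the paper we use the polynomial
$$p(u)=u(u-1)\cdots(u-D+1).$$
At a root $\alpha$, the derivative $p'(\alpha)$ has sign $(-1)^{D-1-\alpha}$. We write $|\alpha|$ for the sum of the coordinates of a point $\alpha$ of the grid $\{0,\dots,D-1\}^r$.

\section{The Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For all $n\ge2$ and $d\ge3$, we have $R(n,d)\le (N+1+\Pi)/2$.
\end{theorem}

We use Arnold's form of the Petrovsky--Oleinik inequality.

\begin{theorem}[\cite{A}]\label{thm:arnold}
Let $n$ be even, and let $F$ be an $n$-tuple of real forms of degree $D$ in $n$ variables with no common zero in $\mathbb C^n\setminus\{0\}$. Then the degree of the map $F/\|F\|:S^{n-1}\to S^{n-1}$ is at most $\Pi$ in absolute value.
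\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By the implicit function theorem, any finite set of robust eigenvectors persists under small perturbations of $T$. So we may assume that $T$ is generic. Then the forms $Tx^D$ have no common nonzero complex zero, and $\psi_T$ is a smooth self-map of $\mathbb{RP}^{n-1}$. It has at most $N$ fixed points, and $\det(I-d\psi_T)\ne0$ at each of them.

Let $N_+$ and $N_-$ count the fixed points at which this determinant is positive and negative. Every robust eigenvector is counted by $N_+$. By the Lefschetz--Hopf theorem, $N_+-N_-$ is the Lefschetz number of $\psi_T$.

If $n$ is odd, then $\mathbb{RP}^{n-1}$ has the rational homology of a point, and the Lefschetz number is $1$. If $n$ is even, then $\mathbb{RP}^{n-1}$ is an orientable rational homology sphere of odd dimension, and the Lefschetz number is $1-\deg\psi_T$. The double covering $S^{n-1}\to\mathbb{RP}^{n-1}$ intertwines $x\mapsto Tx^D/\|Tx^D\|$ with $\psi_T$, so these two maps have the same degree. Thus $|\deg\psi_T|\le\Pi$ by Theorem~\ref{thm:arnold}.

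In both cases $N_+-N_-\le1+\Pi$. Adding $N_++N_-\le N$ gives the result.
\end{proof}

\section{Making Half of the Eigenvectors Robust}\label{sec:half}

In this section we prove a lower bound that holds in every format.

\begin{theorem}\label{thm:half}
Let $n\geq 2$, $d\ge3$ and $M=\lceil n/2\rceil$. Then
$$R(n,d)\ \ge\ \frac{D^M+D^{M+1}+\cdots+D^{n-1}-1}{2}\ \ge\ \frac N2-\sqrt N .$$
\end{theorem}

\begin{example}
A generic $21\times21\times21$ tensor has $2{,}097{,}151$ complex eigenvectors. Theorems~\ref{thm:upper} and~\ref{thm:half} give
$$1{,}047{,}552\le R(21,3)\le 1{,}048{,}576.$$
\end{example}

The next example shows the basic mechanism in a single affine chart.

\begin{example}\label{ex:cycle}
Let $0<\sigma\ll\varepsilon\ll1$, and consider the map
$$(v_1,\dots,v_M)\mapsto\Big(v_1+\frac{\sigma\,p(v_M)}{\varepsilon},\ \frac{p(v_1)}{\varepsilon},\ \dots,\ \frac{p(v_{M-1})}{\varepsilon}\Big).$$
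It has one fixed point near each of the $D^M$ grid points. For $\sigma=0$ its Jacobian matrix is triangular, with eigenvalues $1,0,\dots,0$. When $\sigma$ becomes positive, stability depends only on the direction in which the eigenvalue $1$ moves. That direction is determined by the parity of $|\alpha|$, where $\alpha$ is the nearby grid point. We call $v_1$ the slow variable.
\end{example}

A polynomial map of one affine chart has at most $D^{n-1}$ isolated fixed points, which for $d=3$ is only about half of $N$. We therefore repeat the construction along a flag of invariant subspaces, with a different slow variable in each. We first write down the tensor, then compute its restriction to each subspace, and finally apply Lemma~\ref{lem:FF}.

Let $L=n-M\le M$, and denote the coordinates of $\mathbb R^n$ by $x_1,\dots,x_L,y_1,\dots,y_M$. Put
$$q(u,w)=w^Dp(u/w)-u^D.$$
This is a form of degree $D$ that is divisible by $w$. The tensor depends on two small positive parameters $\kappa$ and $t$. Set
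$$\varepsilon=\kappa^3,\qquad \tau_j=t^{L+1-j},\qquad \delta_j=\tau_j^{D-1},\qquad w_j=\tau_jx_j\qquad(1\le j\le L),$$
and define $\sigma_0=\tau_1$ and $\sigma_l=\sigma_{l-1}^D$ for $l\ge1$. We use the conventions $y_0=\sigma_0y_M$ and $x_l=w_l=0$ for $l>L$.

\begin{definition}\label{def:tensor}
Let $T_{\kappa,t}$ be a tensor whose power map has $x_i$-component
$$f_i=x_i\sum_{j\le i}w_j^{D-1}+\delta_i\sum_{j<i}\Big(q(x_i,w_j)-\kappa\,y_iw_j^{D-1}\Big)$$
and $y_l$-component
$$g_l=y_lw_l^{D-1}+\frac1\varepsilon\bigg[\,y_{l-1}^D+\sum_{j<l}\Big(q(y_{l-1},w_j)+\kappa\,x_lw_j^{D-1}\Big)+\sum_{j\ge l}q(y_{l-1},\sigma_{l-1}w_j)\bigg].$$
In all of these sums $j$ runs within $\{1,\dots,L\}$.
\end{definition}

Every $f_i$ and $g_l$ is a form of degree $D$. For $1\le j\le L$, consider the affine space
$$U_j=\{x_1=\cdots=x_{j-1}=0,\ w_j=1\}\subset\mathbb{RP}^{n-1}.$$
These spaces are pairwise disjoint, and $\dim U_j=n-j$. As coordinates on $U_j$ we use $x_{j+1},\dots,x_L$ and $v_1,\dots,v_M$, where
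$$y_l=\sigma_lv_l\quad(l<j),\qquad\qquad y_l=v_l\quad(l\ge j).$$
We write $v_0=v_M$. Since $M\ge j$, the relation $y_l=\sigma_lv_l$ also holds for $l=0$.

\begin{lemma}\label{lem:layer}Fix $\kappa$. The power map of $T_{\kappa,t}$ sends $U_j$ to itself. In the coordinates above it has the form $z\mapsto z-\Delta W_t(z)$, where $\Delta$ is diagonal and the coefficients of the polynomial map $W_t$ converge as $t\to0$. The entries of $\Delta$ and the components of the limit $W_0$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
\hline
coordinate & entry of $\Delta$ & component of $W_0$\\ \hline
$v_l$ with $l>j$ & $1$ & $v_l-\big(p(v_{l-1})+\kappa x_l\big)/\varepsilon$\\ \hline
$v_l$ with $l<j$ & $1$ & $v_l-p(v_{l-1})/\varepsilon$\\ \hline
$x_i$ with $i>j$ & $\delta_i$ & $\kappa v_i-p(x_i)$\\ \hline
$v_j$ & $\sigma_j$ & $-p(v_{j-1})/\varepsilon$\\ \hline
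\end{tabular}
\end{center}
Moreover, every attracting fixed point of the restriction to $U_j$ is a robust eigenvector.
\end{lemma}

\begin{proof}
On $U_j$ we have $f_i=0$ for $i<j$, and $f_j=x_j$. So $U_j$ is invariant, and the image does not need to be rescaled.

Write $O(t)$ for a polynomial in the coordinates of $U_j$ whose coefficients are $O(t)$. On $U_j$, the variable $w_k$ equals $0$ for $k<j$, equals $1$ for $k=j$, and is $O(t)$ for $k>j$.

Let $i>j$. We have $x_iw_i^{D-1}=\delta_ix_i^D$, and $\delta_k/\delta_i=O(t)$ for $k<i$. Since $u^D+q(u,1)=p(u)$, it follows that
$$f_i=x_i+\delta_i\big(p(x_i)-\kappa v_i+O(t)\big).$$
For $l>j$ we have $y_{l-1}=v_{l-1}$, and hence
$$g_l=\frac1\varepsilon\big(p(v_{l-1})+\kappa x_l+O(t)\big).$$
For $l\le j$ the first sum in $g_l$ vanishes, and $y_{l-1}=\sigma_{l-1}v_{l-1}$. By the homogeneity of $q$,
$$g_l=y_lw_l^{D-1}+\frac{\sigma_l}\varepsilon\big(p(v_{l-1})+O(t)\big).$$
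If $l=j$, the first term is $v_j$. If $l<j$, the first term is zero and the new value of $v_l$ is $g_l/\sigma_l$. This proves the table.

For the last claim, work in the affine chart $w_j=1$ of $\mathbb{RP}^{n-1}$, at a fixed point in $U_j$. The derivative is block triangular because $U_j$ is invariant. Its transverse block is $(\partial f_i/\partial x_k)_{i,k<j}$. Now $f_i$ is congruent to $\delta_ix_i^D$ modulo $x_1,\dots,x_{i-1}$, and $D\ge2$. Thus $\partial f_i/\partial x_k$ vanishes on $U_j$ whenever $i\le k<j$. The transverse block is therefore nilpotent and does not change the spectral radius.
\end{proof}

The equation for $x_i$ contains $p(x_i)$, whose derivative changes sign from root to root. Without the coupling between $x_i$ and $v_i$, this would cost a factor of about $2$ for each $i$. The next lemma shows that the coupling prevents the loss.

\begin{lemma}\label{lem:count}
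Let $\kappa$ be small, and then let $t$ be sufficiently small. Put $r=n-j$. The number of robust eigenvectors of $T_{\kappa,t}$ in $U_j$ is at least $D^r/2$ if $D$ is even, and at least $\big(D^r+(-1)^{r+M-1}\big)/2$ if $D$ is odd.
\end{lemma}

\begin{proof}
\textit{We first find the zeros of $W_0$.} Multiply its $v$-components by $\varepsilon$. As $\kappa\to0$, the resulting system tends to the one with components $-p(v_{l-1})$ and $-p(x_i)$. The zeros of that system are the $D^r$ grid points $\alpha$. A cyclic shift of $M$ indices has sign $(-1)^{M-1}$, so its Jacobian determinant at $\alpha$ is
\begin{equation}\label{eq:det}
(-1)^{r+M-1}\,p'(\alpha_1)\cdots p'(\alpha_r).
\end{equation}
Hence, for small $\kappa$, the map $W_0$ has a zero near each $\alpha$, and its Jacobian matrix $Q$ there has a determinant with the sign of \eqref{eq:det}. We also take $\kappa$ so small that $1/\kappa>p'(x_i)$ at all of these zeros, for all $i>j$.

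\bigskip
\textit{Next we check the remaining hypotheses of Lemma~\ref{lem:FF}.} Order the coordinates as
$$v_{j+1},\dots,v_M,v_1,\dots,v_{j-1},\qquad x_L,x_{L-1},\dots,x_{j+1},\qquad v_j.$$
The first $M-1$ entries of $\Delta$ equal $1$. The others are $\delta_L,\dots,\delta_{j+1},\sigma_j$. They tend to zero with $t$, and so do their successive ratios, because $\sigma_j\le\tau_1^D$. The upper left block of $Q$ of size $M-1$ is lower triangular with ones on the diagonal.

Delete the row and column of $v_j$ from $Q$, and let $S$ be the Schur complement of the upper left block. To compute $S$, hold $v_j$ constant and solve the first $M-1$ equations for the other $v_l$ as functions of $x$. Then $S$ is the Jacobian matrix of the functions $\kappa v_i(x)-p(x_i)$. For $j<i\le L$ we have
$$v_i=\big(p(v_{i-1})+\kappa x_i\big)/\varepsilon.$$
So $v_i$ depends only on $x_{j+1},\dots,x_i$, and $\partial v_i/\partial x_i=\kappa/\varepsilon$. Therefore $S$ is triangular, with diagonal entries
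$$\frac{\kappa^2}\varepsilon-p'(x_i)=\frac1\kappa-p'(x_i)>0.$$
The leading principal minors of $Q$ of sizes $M,\dots,r-1$ equal those of $S$, so they are positive.

\bigskip
\textit{Finally, we count.} By Lemmas~\ref{lem:FF} and~\ref{lem:layer}, each grid point at which \eqref{eq:det} is positive gives a robust eigenvector, and these are distinct for small $t$. The signs of $p'$ at the roots of $p$ add up to $0$ if $D$ is even, and to $1$ if $D$ is odd. So the signs of \eqref{eq:det} add up to $0$ and to $(-1)^{r+M-1}$, respectively. This gives the stated numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Choose $\kappa$, and then $t$, so that Lemma~\ref{lem:count} holds for all $j=1,\dots,L$. The dimension $r=n-j$ runs through $M,\dots,n-1$. The signs $(-1)^{r+M-1}$ alternate, so their sum is at least $-1$. Since the spaces $U_j$ are disjoint, adding the counts gives the first inequality.

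For the second, note that $1+D+\cdots+D^{M-1}\le2D^{M-1}-1$. Hence the first bound is at least $N/2-D^{M-1}$. Also $D^{2(M-1)}\le D^{n-1}\le N$.
\end{proof}

\section{Even Dimension}\label{sec:even}

For even $n$, Theorem~\ref{thm:upper} leaves room for more than half of the eigenvectors to be robust. We now show that this occurs.

\begin{theorem}\label{thm:even}
For even $n$ and all $d\ge3$,
$$R(n,d)\ \ge\ \frac{D^{n-1}+\Pi}{2}-D^{n-2}\ \ge\ \frac{N+\Pi}2-2D^{n-2}.$$
\end{theorem}

\begin{example}
Let $n=2$, so that $N=D+1$ and $\Pi=D$. Newton's map $u\mapsto u-p(u)/p'(u)$ has degree $D$ and is therefore the power map of a tensor. All $D$ roots of $p$ are attracting fixed points. The denominator changes sign between consecutive roots, and this compensates for the alternating slopes of $p$.
\end{example}

In higher dimension the coordinates have to share one denominator. Let $k=n-1$, and consider maps of $\mathbb R^k$ of the form
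\begin{equation}\label{eq:newton}
u\mapsto u-\frac{\Delta W(u)}{h(u)},
\end{equation}
where $\Delta$ is a constant diagonal matrix, $\deg W\le D$ and $\deg h\le D-1$. Each of them is a power map. Indeed, let $\tilde W$ and $\tilde h$ be the homogenizations to degrees $D$ and $D-1$ by a variable $u_0$. Then \eqref{eq:newton} is given in the chart $u_0=1$ by the forms $u_0\tilde h$ and $u_i\tilde h-(\Delta\tilde W)_i$.

Where $h$ changes sign, all $k$ directions of motion are reversed at once. To use Lemma~\ref{lem:FF}, we therefore need the leading minors of odd size of the Jacobian matrix of $W$ to change sign together with $h$. The following lemma arranges this for every $h$ and all sizes less than $k$.

\begin{lemma}\label{lem:denominator}
Let $k$ be odd, and let $h$ be a real polynomial of degree at most $D-1$ with no zero on the grid $\{0,\dots,D-1\}^k$. Then there is a map of the form \eqref{eq:newton} with at least
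$$\#\{\alpha\in\{0,\dots,D-1\}^k:\ (-1)^{|\alpha|}h(\alpha)>0\}$$
attracting fixed points.
\end{lemma}

\begin{proof}
Write $k=2m+1$, and name the coordinates, in order, $b_1,a_1,\dots,b_m,a_m,b_0$. For $1\le i\le m$, choose a polynomial $H_i$ of degree at most $D$ with $\partial H_i/\partial b_i=h$. Define the components of $W$ by
\begin{align*}
W_{b_i}&=\varepsilon a_i-p(b_{i-1})+\beta_iH_i &&(1\le i\le m),\\
W_{a_i}&=p(a_i)-\varepsilon b_i &&(1\le i\le m),\\
W_{b_0}&=\pm\,p(b_m).
\end{align*}
Let $J_l(u)$ be the leading principal minor of size $l$ of the Jacobian matrix of $W$.

\bigskip
\textit{We first choose the sign and $\varepsilon$.} When $\varepsilon$ and all the $\beta_i$ vanish, the zeros of $W$ are the grid points. There $J_k(\alpha)$ equals $\prod_ip'(\alpha_i)$ up to a sign that does not depend on $\alpha$. Choose the sign in $W_{b_0}$ so that $J_k(\alpha)$ has sign $(-1)^{|\alpha|}$.

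Keep $\beta=0$ and fix a small $\varepsilon>0$. Then $W$ has a simple zero near each $\alpha$, at which $J_k$ has sign $(-1)^{|\alpha|}$ and $h$ has the sign of $h(\alpha)$. The leading $2m\times2m$ submatrix of the Jacobian matrix is block lower triangular, with diagonal blocks
$$\begin{bmatrix}0&\varepsilon\\-\varepsilon&p'(a_i)\end{bmatrix}.$$
Thus $J_{2i}=\varepsilon^{2i}>0$. The $D^k$ zeros and all of these signs persist for small $\beta$.

\bigskip
\textit{Next we choose the $\beta_i$.} Suppose that $\beta_1=\cdots=\beta_{i-1}=0$. Then the first $2i-2$ components of $W$ do not involve $b_i$, and $J_{2i-2}=\varepsilon^{2i-2}$. Since $\partial W_{b_i}/\partial b_i=\beta_ih$, expansion along the column of $b_i$ gives
\begin{equation}\label{eq:odd}
J_{2i-1}(u)=\varepsilon^{2i-2}\beta_i\,h(u).
\end{equation}
Now make $\beta_m,\beta_{m-1},\dots,\beta_1$ positive one at a time, in this order. Take each one so small that the zeros, and the finitely many strict sign conditions obtained so far, persist. When $\beta_i$ is chosen, \eqref{eq:odd} shows that $J_{2i-1}$ has the sign of $h$ at all $D^k$ zeros. The later choices preserve this.

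\bigskip
\textit{Finally, we divide by $h$.} At a zero of $W$, the leading principal minors of the Jacobian matrix of $W/h$ are $J_l/h^l$. We have shown that they are positive for $l<k$. Since $k$ is odd, the last one is positive exactly when $(-1)^{|\alpha|}h(\alpha)>0$. The claim follows from Lemma~\ref{lem:FF}, applied to the constant family $W/h$, with an empty unipotent block and $\Delta=\operatorname{diag}(t,t^2,\dots,t^k)$.
\end{proof}

It remains to choose $h$. We cut the grid by parallel hyperplanes near its center. Khovanskii \cite{Kh} used configurations of this kind to show that the Petrovsky--Oleinik bounds for the index of a vector field are sharp.

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $k=n-1$, $s_0=(n-2)(D-1)/2$ and $s_1=s_0+D-1=n(D-1)/2$. Put
$$h(u)=\pm\prod_{i=1}^{D-1}\Big(u_1+\cdots+u_k-s_0-i+\tfrac12\Big).$$
On the grid, the sign of $h$ depends only on the level $s=|\alpha|$. It alternates for $s_0\le s\le s_1$, and it is constant for $s\le s_0$ and for $s\ge s_1$.

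Call $\alpha$ good if $(-1)^{|\alpha|}h(\alpha)>0$, and bad otherwise. Choose the sign of $h$ so that the levels $s_0,\dots,s_1$ are good. The bad levels are then $s_0-1,s_0-3,\dots$ and $s_1+1,s_1+3,\dots$.

Let $c_s$ be the number of grid points at level $s$. This is the coefficient of $\xi^s$ in $(1+\xi+\cdots+\xi^{D-1})^k$. So the sequence $c_s$ is unimodal, it is symmetric about $(s_0+s_1)/2$, and $c_s\le D^{k-1}$. Appending the coordinate $s_1-|\alpha|$ to $\alpha$ shows that
$$c_{s_0}+\cdots+c_{s_1}=\Pi.$$
Consequently
$$\#\{\text{good}\}-\#\{\text{bad}\}=\Pi-2\,(c_{s_0-1}-c_{s_0-2}+c_{s_0-3}-\cdots)\ \ge\ \Pi-2c_{s_0-1}\ \ge\ \Pi-2D^{k-1}.$$
There are $D^k$ grid points, so at least $(D^k+\Pi)/2-D^{k-1}$ of them are good. Lemma~\ref{lem:denominator} gives the first inequality. The second follows from $N\le D^{n-1}+2D^{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
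For odd $n$, combine Theorems~\ref{thm:upper} and~\ref{thm:half}, and note that $N\to\infty$ as $n+d\to\infty$.

For even $n$, Theorem~\ref{thm:upper} gives the upper estimate. For the lower estimate we may pass to subsequences, so it suffices to treat two cases. If $d\to\infty$, we use Theorem~\ref{thm:even}, whose error term is at most $2N/D$ uniformly in $n$.

Suppose instead that $d$ is fixed and $n\to\infty$. The ratio $\Pi/D^n$ is the probability that a sum of $n$ independent uniform variables on $\{0,\dots,D-1\}$ equals its mean. It tends to zero by the central limit theorem. Hence $\Pi=o(N)$, and Theorem~\ref{thm:half} gives the estimate.
\end{proof}

\subsection*{Limiting proportions}

Fix an even $n$ and let $d\to\infty$. The identity $\Pi=c_{s_0}+\cdots+c_{s_1}$ shows that $\Pi/D^{n-1}$ tends to the volume
$$V_n=\operatorname{vol}\Big\{u\in[0,1]^{n-1}:\ \tfrac n2-1\le u_1+\cdots+u_{n-1}\le\tfrac n2\Big\}.$$
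This volume is the central Eulerian number of order $n-1$ divided by $(n-1)!$. By Theorem~\ref{main}, the proportion $R(n,d)/N$ tends to $(1+V_n)/2$. For odd $n$ it tends to $1/2$. Table~\ref{tab} lists the first values.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$\lim_{d\to\infty}R(n,d)/N$ & $1$ & $1/2$ & $5/6$ & $1/2$ & $31/40$ & $1/2$ & $233/315$\\ \hline
\end{tabular}
\caption{The largest proportion of robust eigenvectors for tensors of large order.}\label{tab}
\end{center}
\end{table}

\end{document}
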